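\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dep}{\operatorname{dep}}

\title{The Tur\'an number of star-flip graphs via cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Yang proved that $\ex(n,H)=O_H(n^{2-1/r})$ for every $r$-star-flip graph $H$, and deduced the conjecture of Brada\v{c}, Janzer, Sudakov and Tomon on Cartesian products of two trees. Their proof uses conditional resampling of a tree branching random walk. We give a short counting proof of the full theorem, with no weights or probability distributions. We make the host graph regular by cloning vertices, and carry out each flip by a cyclic shift of a common neighbourhood. The induction needs only the fact that a shift can be undone. We also give a short proof that products of two trees are $2$-star-flip graphs.
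\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. Its asymptotics are known for non-bipartite $H$ by the work of Erd\H{o}s, Stone and Simonovits~\cite{ES1966,ES1946}. For bipartite $H$, a basic estimate is the bound $\ex(n,K_{r,t})=O_t(n^{2-1/r})$ of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, and one would like to know how far it extends.

Erd\H{o}s~\cite{Erdos} conjectured that it extends to every bipartite graph that is \emph{$r$-degenerate}, meaning that each nonempty subgraph has a vertex of degree at most $r$. Positive results include graphs with all degrees at most $r$ on one side~\cite{AKS,Furedi}, $r$-degenerate blow-ups of trees~\cite{GJN} and tree-degenerate graphs~\cite{JL}. A counterexample for $r=2$ was announced in 2026~\cite{OpenAI}, so some structure beyond degeneracy is needed.

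Products of trees have such structure. The \emph{Cartesian product} $T\Box S$ is the graph on $V(T)\times V(S)$ in which two pairs are joined when they agree in one coordinate and are adjacent in the other. Brada\v{c}, Janzer, Sudakov and Tomon~\cite{BJST} conjectured that $\ex(n,T\Box S)=\Theta_{T,S}(n^{3/2})$ for all trees $T,S$ with at least one edge, and proved this when one factor is a path. Gao, Janzer, Liu and Xu~\cite{GJLX} found a short proof for grids, in which a path is moved across the grid by replacing one vertex at a time. Wang and Yang~\cite{WY} settled the conjecture by treating the following much larger class.

\begin{defn}[Wang and Yang~\cite{WY}]\label{def:flip}
Let $r\ge2$. Begin with a tree $H_0=R$, the \emph{seed}, and call all its subtrees \emph{live}. A \emph{star flip} turns $H_{i-1}$ into $H_i$ as follows.
\begin{itemize}
\item Pick a live tree and a vertex $c$ whose neighbourhood $A$ in that tree satisfies $1\le|A|\le r$. Add a new vertex $x$ with neighbourhood $A$.
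\item For every live tree $T$ with $c\in V(T)$ and $N_T(c)=A$, let $T^x$ be the tree that results from substituting $x$ for $c$. All subtrees of $T^x$, including $T^x$ itself, become live. Trees that were already live stay live.
\end{itemize}
The number $|A|$ is the \emph{size} of the flip. Any graph $H=H_m$ reached by $m\ge0$ flips is an \emph{$r$-star-flip graph}.
\end{defn}

Note that every live tree is a subgraph of the current graph, and that subtrees of live trees are live. Our purpose is to give a simpler proof of the main theorem of~\cite{WY}, which we obtain in the following explicit form.

\begin{theorem}[Wang and Yang~\cite{WY}]\label{thm:main}
Let $r\ge2$, and let $H$ be an $r$-star-flip graph on $h\ge2$ vertices. Then
\[
\ex(n,H)\le\left(2^{r-1}\binom h2\right)^{1/r}n^{2-1/r}+n=O_H(n^{2-1/r}).
\]
\end{theorem}

Both applications in~\cite{WY} follow, including the dependence on the two trees obtained there. We write $|T|$ for the number of vertices of $T$.

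\begin{theorem}[Wang and Yang~\cite{WY}]\label{thm:product}
If $T$ and $S$ are trees with at least one edge each, then $\ex(n,T\Box S)=\Theta_{T,S}(n^{3/2})$. Moreover, $\ex(n,T\Box S)\le|T||S|\,n^{3/2}+n$.
\end{theorem}

\begin{corollary}[F\"uredi~\cite{Furedi}]\label{cor:furedi}
Let $r\ge2$, and let $L$ be a bipartite graph with a colour class in which at most one vertex has degree exceeding $r$. Then $\ex(n,L)=O_L(n^{2-1/r})$.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is that one new vertex must serve many live trees at once. Wang and Yang handle this with the tree branching random walk of~\cite{CKLL}. They use its formula and its consistency on subtrees, compute the conditional law of a vertex, bound the expected largest atom of that law, and prove that resampling preserves the distribution on each live tree.

We replace these steps by a pigeonhole argument. We keep a family of partial embeddings in which not too many members agree on any live tree. To perform a flip, we arrange the common neighbours of the image of $A$ in a circle, and place $x$ a fixed number of steps after $c$. The image of $T^x$ then determines the image of $T$, so the condition passes to all the new live trees for free. The number of steps is chosen so that few embeddings are spoiled. The only preparation is a cloning construction that makes the host regular.

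The plan of extending a map from the seed, keeping an invariant on all live trees, and summing the losses over the images of $A$ comes from~\cite{WY}. The use of a family of embeddings, from which members are deleted, is close to the rich collections of paths in~\cite{GJLX}. Our invariant resembles the degree conditions of balanced supersaturation~\cite{MS}. Reduction to nearly regular hosts goes back to Erd\H{o}s and Simonovits~\cite{ES1970}, and regularising a host by modifying it is a known idea for Sidorenko's conjecture~\cite{CR}. Our proof of Theorem~\ref{thm:main} invokes none of these results.

Section~\ref{sec:shift} contains the two lemmas that we need, and Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}. The applications are in Section~\ref{sec:applications}.

\section{The shifting embedding}\label{sec:shift}

\subsection{A regular host graph}

\begin{lemma}\label{lem:clone}
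Let $d$ be a positive integer, and let $G$ be an $n$-vertex graph with at least $dn$ edges. There are a nonempty $d^2$-regular graph $\Gamma$ with $N\le2dn$ vertices and a homomorphism $p:\Gamma\to G$ such that each vertex of $\Gamma$ has at most $d$ neighbours in each set $p^{-1}(v)$.
\end{lemma}

\begin{proof}
Keep exactly $dn$ edges of $G$, and then delete vertices of degree less than $d$ for as long as possible. This removes fewer than $dn$ edges, so it leaves a nonempty graph $G'$ of minimum degree at least $d$.

For each vertex $v$ of $G'$, arrange its neighbours in a circle. For each position on the circle, create a \emph{clone} of $v$ that \emph{sees} the $d$ consecutive neighbours starting at that position. Thus every neighbour of $v$ is seen by exactly $d$ clones of $v$. Let the vertices of $\Gamma$ be the $2e(G')\le2dn$ clones, and let $p$ send each clone to its original. Join a clone of $v$ to a clone of $w$ if the first sees $w$ and the second sees $v$. Each clone sees $d$ vertices, and it is adjacent to exactly $d$ clones of each of them and to nothing else.
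\end{proof}

\subsection{Shifting in common neighbourhoods}

Fix $\Gamma$ and $p$ as in Lemma~\ref{lem:clone}, and put $D=d^2$. We call $p(z)$ the \emph{label} of $z\in V(\Gamma)$. A homomorphism $\phi$ into $\Gamma$ is \emph{proper} if $p\circ\phi$ is injective, in which case $p\circ\phi$ is an embedding into $G$.

Fix also a sequence $R=H_0\subset\dots\subset H_m=H$ as in Definition~\ref{def:flip}, and put $\ell=|R|$. A family $\cF$ of homomorphisms $H_i\to\Gamma$ is \emph{spread on} a tree $T\subseteq H_i$ if
\[
\text{at most $D^{\ell-|T|}$ members of $\cF$ have any given restriction to $T$.}
\]
This property passes from $T$ to each subtree $Q$. Indeed, by adding one leaf at a time, we see that a homomorphism $Q\to\Gamma$ has $D^{|T|-|Q|}$ extensions to $T$.

\begin{lemma}\label{lem:shift}
Suppose that $H_{i-1}$ has $j$ vertices and that the $i$th flip has size $k$. Let $\cF$ be a family of proper homomorphisms $H_{i-1}\to\Gamma$ that is spread on all live trees of $H_{i-1}$. Then there is a family $\cF'$ of proper homomorphisms $H_i\to\Gamma$ that is spread on all live trees of $H_i$ and satisfies
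\[
|\cF'|\ge|\cF|-jd\,N^kD^{\ell-k-1}.
\]
\end{lemma}

\begin{proof}
Let $c$, $A$ and $x$ be as in Definition~\ref{def:flip}. Partition $\cF$ into at most $N^k$ nonempty classes $\cF_u$ according to the restriction $u=\phi|_A$. Let $Z_u$ be the common neighbourhood of $u(A)$ in $\Gamma$, so that $\phi(c)\in Z_u$ for all $\phi\in\cF_u$. The star with centre $c$ and leaf set $A$ is live, and hence
\[
|\cF_u|\le|Z_u|\,D^{\ell-k-1}.
\]

Identify $Z_u$ with the cyclic group of order $|Z_u|$ in any way. Given a \emph{shift} $s\in Z_u$, extend each $\phi\in\cF_u$ to a homomorphism $H_i\to\Gamma$ by
\[
\phi(x)=\phi(c)+s.
\]
The extension is proper unless $\phi(c)+s$ has one of the $j$ labels already used by $\phi$. Since $Z_u$ lies in the neighbourhood of a vertex, at most $jd$ of its elements have these labels. So each $\phi\in\cF_u$ is spoiled by at most $jd$ shifts, and some shift $s_u$ spoils at most
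\[
\frac{jd\,|\cF_u|}{|Z_u|}\le jd\,D^{\ell-k-1}
\]
members of $\cF_u$. Apply the shift $s_u$ to each class $\cF_u$, and let $\cF'$ consist of the resulting proper extensions. This family has the required size.

Each member of $\cF$ has at most one extension in $\cF'$, so $\cF'$ is spread on every old live tree $T$. Now suppose that such a tree satisfies $N_T(c)=A$. For $\phi\in\cF'$, the restriction $\phi|_{T^x}$ determines $u=\phi|_A$, hence $\phi(c)=\phi(x)-s_u$, and hence $\phi|_T$. Therefore $\cF'$ is spread on $T^x$, and so on all its subtrees.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be the least positive integer with $d^r>\binom h2(2n)^{r-1}$. It suffices to find $H$ in an arbitrary $n$-vertex graph $G$ with at least $dn$ edges. Take $\Gamma$ from Lemma~\ref{lem:clone}, keep the notation of Section~\ref{sec:shift}, and put
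\[
M=ND^{\ell-1},\qquad \varepsilon=\frac{(2n)^{r-1}}{d^r}.
\]
Then $\binom h2\varepsilon<1$. As $d<n$, we have $(2n)^{k-1}/d^k\le\varepsilon$ for $1\le k\le r$. In particular $1/d\le\varepsilon$, so $d>\binom h2\ge\ell-1$.

Let $\cF_0$ consist of all proper homomorphisms $R\to\Gamma$. It is trivially spread on $R$, and hence on all subtrees of $R$. If we embed $R$ one leaf at a time, there are at least $D-jd$ choices when $j\ge1$ vertices have been placed. Thus
\[
|\cF_0|\ge M\prod_{j=1}^{\ell-1}\left(1-\frac jd\right)\ge M\left(1-\frac1d\binom\ell2\right).
\]

Apply Lemma~\ref{lem:shift} to each flip in turn, obtaining $\cF_1,\dots,\cF_m$. Since $N\le2dn$ and $D=d^2$, a flip of size $k$ in a graph with $j$ vertices loses at most
\[
jd\,N^kD^{\ell-k-1}=jM\,\frac{dN^{k-1}}{d^{2k}}\le jM\,\frac{(2n)^{k-1}}{d^k}\le j\varepsilon M
\]
members. Summing over $j=\ell,\dots,h-1$ gives
\begin{equation}\label{eq:final}
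\frac{|\cF_m|}{M}\ge1-\frac1d\binom\ell2-\varepsilon\sum_{j=\ell}^{h-1}j\ge1-\binom h2\varepsilon>0.
\end{equation}
For any $\phi\in\cF_m$, the map $p\circ\phi$ embeds $H$ in $G$.
\end{proof}

\begin{remark}
If $m\ge1$ and $n\to\infty$, the first inequality in~\eqref{eq:final} allows us to replace $\binom h2$ in Theorem~\ref{thm:main} by $\binom h2-\binom\ell2+o(1)$. The resulting leading constant exceeds the one given by the corresponding estimate from~\cite[Proposition~3.1]{WY} by the factor $2^{1-1/r}<2$, which comes from the cloning.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Products of two trees}

We use the same sequence of flips as~\cite{WY}. Its verification becomes shorter if one follows all staircase paths at once.

\begin{proposition}[Wang and Yang~\cite{WY}]\label{prop:product}
If $T$ and $S$ are trees with at least one edge each, then $T\Box S$ is a $2$-star-flip graph.
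\end{proposition}

\begin{proof}
Root the trees at $t_0$ and $s_0$. Write $v^-$ for the parent of $v$ and $\dep(v)$ for its distance from the root. Let the seed $R$ be the tree induced by the vertices $(t,s)$ with $t=t_0$ or $s=s_0$. List the other vertices as $x_1,\dots,x_m$, with $\dep(t)+\dep(s)$ nondecreasing, and let $H_i$ be the subgraph induced by $V(R)\cup\{x_1,\dots,x_i\}$.

A \emph{staircase} is a walk in which each step moves either the first coordinate to a child or the second coordinate to its parent. Each step raises $\dep(t)-\dep(s)$ by one, so staircases are paths. We show by induction that $H_i$ can be built by flips of size $2$ so that all its staircases are live. For $i=0$, they are subtrees of $R$.

Let $i\ge1$ and $x=x_i=(t,s)$. The vertices
\[
a=(t^-,s),\qquad c=(t^-,s^-),\qquad b=(t,s^-)
\]
lie in $H_{i-1}$, and the neighbours of $x$ in $H_i$ are exactly $a$ and $b$. The path $acb$ is a staircase, so it is live, and flipping it at $c$ produces $H_i$.

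Let $P$ be a staircase in $H_i$ that contains $x$. It can enter $x$ only from $a$ and leave $x$ only to $b$. Extending it if necessary, we may assume that it contains $axb$. Substituting $c$ for $x$ gives a staircase $Q$ in $H_{i-1}$ with $N_Q(c)=\{a,b\}$. By induction $Q$ is live, so the flip makes $P=Q^x$ live.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For the upper bound, use Proposition~\ref{prop:product} and Theorem~\ref{thm:main} with $r=2$ and $h=|T||S|$, noting that $2\binom h2\le h^2$. For the lower bound, $C_4\subseteq T\Box S$ and $\ex(n,C_4)=\Omega(n^{3/2})$ by~\cite{Brown,ERS}.
\end{proof}

\subsection{One exceptional vertex}

For completeness we include the deduction from~\cite{WY}.

\begin{proof}[Proof of Corollary~\ref{cor:furedi}]
Let $X$ and $Y$ be the colour classes, where all vertices of $Y$ other than $v_0$ have degree at most $r$. Enlarging $L$, we may assume that $v_0$ is adjacent to all of $X$ and that no vertex of $Y$ is isolated. Use the star on $\{v_0\}\cup X$ as the seed. Each $y\in Y\setminus\{v_0\}$ is then created by flipping the live substar with leaf set $N_L(y)$ at $v_0$. Thus $L$ is an $r$-star-flip graph, and Theorem~\ref{thm:main} applies.
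\end{proof}

\end{document}
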